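# Computing invariant rings: algorithms for arbitrary algebras and their exact limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the invariants of a reductive group acting on an arbitrary finitely generated algebra, in any characteristic. This solves a problem of Derksen and Kemper, who treated reduced algebras. We then determine which groups admit an algorithm computing every finitely generated invariant ring. Among connected groups, and among all groups in characteristic zero, they are exactly the direct products of a reductive and a unipotent group. For the remaining groups, finite generation of the invariant ring is undecidable. Finally, we show that separating invariants cannot be computed, even for linear representations of a fixed unipotent group over $\mathbb Q$.

## 1. Introduction

Let $K$ be a computable algebraically closed field, such as $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$. Groups are smooth closed subgroups of some $\mathrm{GL}_n$. Unipotent groups are assumed connected, while reductive groups need not be. A *$G$-algebra* is a finitely generated commutative $K$-algebra $A$, possibly with nilpotents, on which $G$ acts rationally. It is given by generators, relations and the coaction.

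### Previous results

Algorithms for generators of $A^G$ were known in the following cases.

- $G$ is linearly reductive (Derksen [2]).
- $G$ is reductive and acts linearly on a polynomial ring (Kemper [11]).
- $G$ is reductive and $A$ is reduced. This is the main theorem of Derksen and Kemper [3].
- $G$ is finite (Kamke [9]; see Kemper [12] for more general ground rings).

Procedures that halt exactly when $A^G$ is finitely generated were known for certain actions on domains. Van den Essen [6] treated $\mathbb G_a$ in characteristic zero, and [3] treats all unipotent groups. The papers [9, 10, 12] treat all actions with $\operatorname{Frac}(A)^G=\operatorname{Frac}(A^G)$.

Derksen and Kemper pose the case of reductive $G$ and nonreduced $A$ as an open problem [3, end of §1.2]. For general $G$ acting on a variety, they ask for a test for finite generation, and for an algorithm that finds generators whenever the invariant ring is finitely generated.

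A set of invariants is *separating* if it separates every pair of points that some invariant separates. Finite separating sets exist for every group [4, 10], and they can be computed for reductive groups [11]. See [13] for a recent survey. I know of no earlier undecidability result for these problems.

### New results

**Theorem A.** *There is a procedure that takes a reductive group $H$, a unipotent group $U$ and an $(H\times U)$-algebra $A$. It halts if and only if $A^{H\times U}$ is finitely generated, and it then outputs generators. In particular, there is an algorithm computing $A^H$ for every reductive $H$ and every $H$-algebra $A$, in any characteristic.*

This removes the reducedness and irreducibility hypotheses from both the reductive and the unipotent algorithm of [3]. The next theorem shows that the class of groups is optimal.

**Theorem B.** *Fix a group $G$, and assume that $G$ is connected or $\operatorname{char}K=0$. The following are equivalent.*

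1. *$G$ is the direct product of a reductive group and a unipotent group.*
2. *Some algorithm outputs generators of $A^G$ for every $G$-algebra $A$ such that $A^G$ is finitely generated.*
3. *The set of $G$-algebras $A$ with $A^G$ finitely generated is recursively enumerable.*
4. *It is decidable whether a given $G$-algebra $A$ satisfies $A^G=K$.*

*If these conditions fail, the set in (3) is $\Sigma^0_2$-complete. Moreover, (4) then fails even under the promise that $\dim_KA^G\le2$.*

For example, the conditions fail for the group of affine transformations of the line. In characteristic zero they already fail for its subgroup $\{x\mapsto\pm x+\tau\}$.

The negative examples for Theorem B have nilpotents. Our third theorem concerns ordinary linear representations.

**Theorem C.** *Let $\operatorname{char}K=0$ and let $W\subseteq\mathbb N$ be recursively enumerable. There are a unipotent group $G$, a vector space $V$, vectors $p,q\in V$, and representations $\rho_\sigma:G\to\mathrm{GL}(V)$ depending polynomially on $\sigma\in K$, all defined over $\mathbb Q$, such that*
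$$\text{some polynomial invariant of }\rho_\sigma\text{ separates }p\text{ and }q\iff\sigma\in W.$$

Taking $W$ nonrecursive shows that no algorithm computes separating sets for linear representations of unipotent groups. Nor is there a computable bound for their degrees. By contrast, [3] computes a quasi-affine variety with coordinate ring $K[V]^G$ for every such representation.

I do not settle whether finite generation is decidable for reduced algebras, or for the nonreductive groups in Theorem B(1).

## 2. Standard tools

An *$(A,G)$-module* is a finitely generated $A$-module $M$ with a compatible rational $G$-action. For $m\in M$, let $\mu(m)\in K[G]\otimes M$ be the function $g\mapsto gm$. The elements of $M^G$ can be enumerated by linear algebra.

We freely use Gröbner bases to compute syzygies, annihilators, torsion submodules and associated primes. We also use them to test subalgebra membership and finiteness of ring maps, and to present stable submodules and subalgebras with their induced actions. Four further tools are needed.

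**(T1)** Given a finitely generated subalgebra $B\subseteq A$ and an $A$-submodule $C\subseteq A^s$, one can compute $B$-module generators of $C\cap B^s$ [3, §1.2].

**(T2)** Given a finitely generated subalgebra $B\subseteq A^G$ and $m_1,\dots,m_s\in M$, one can compute $B$-module generators of $M^G\cap\sum Bm_i$. Indeed, $\delta(m)=\mu(m)-1\otimes m$ is $B$-linear. Apply (T1) to $B\subseteq K[G]\otimes A$ and the syzygy module of the $\delta(m_i)$.

**(T3)** In a finitely generated algebra over a computable field, one can intersect a finitely generated subalgebra with a finite-dimensional subspace. Introduce a variable for each subalgebra generator and use an elimination order. An element lies in the subalgebra exactly when its normal form involves only the new variables. This condition is linear.

**(T4)** For a unipotent group $U$ and a $U$-algebra $R$ that is a domain, there is a procedure that halts exactly when $R^U$ is finitely generated, and then outputs generators [3, §§2.1 and 3.2], [10, 12].

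## 3. Proof of Theorem A

Let $U$ be unipotent. Every nonzero rational $U$-module contains a nonzero invariant. Applying this to ideals of denominators gives
$$\operatorname{Frac}(R)^U=\operatorname{Frac}(R^U)\tag{1}$$
for every $U$-algebra $R$ that is a domain. Since $U$ is connected, it stabilizes each associated prime of an $(A,U)$-module.

We will filter $A$ by torsion-free modules over the domains $A/\mathfrak p$ with $\mathfrak p\in\operatorname{Ass}A$. The first lemma shows that these domains have finitely generated invariants whenever $A$ does.

**Lemma 3.1.** *If $A^U$ is finitely generated, then $(A/\mathfrak p)^U$ is a finite $A^U$-module for every $\mathfrak p\in\operatorname{Ass}A$.*

*Proof.* Put $R=A/\mathfrak p$ and $N=(0:_A\mathfrak p)$. Since $\mathfrak p$ is associated, the $R$-module $N$ is not torsion. Let $T$ be its torsion submodule and $J=\operatorname{Ann}_RT\ne0$. By the Artin–Rees lemma, $J^nN\cap T=0$ for large $n$.

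Thus $J^nN$ is nonzero, torsion-free and $U$-stable. Choose a nonzero invariant $a$ in it. Then $r\mapsto ra$ is an injective $A^U$-linear map $R^U\to A^U$, and $A^U$ is Noetherian. ∎

**Lemma 3.2.** *Let $R$ be a $U$-algebra that is a domain, and suppose finitely many generators of $R^U$ are given. For every torsion-free $(R,U)$-module $P$, one can compute finitely many $R^U$-module generators of $P^U$.*

*Proof.* Put $L=\operatorname{Frac}R$ and $P_L=L\otimes_RP$. Let $Q$ be the $L$-span of $\mu(P)$ in $K[U]\otimes_KP_L$, and set
$$E=\{w\in P_L:1\otimes w\in Q\}.$$
This space is computable. Make $L\oplus P_L$ an algebra with $P_L^2=0$. In $K[U]\otimes(L\oplus P_L)$, the $L$-subalgebra generated by the $\mu$-images of the generators of $R$ and $P$ is $L\mu(R)\oplus Q$. Now apply (T3) over $L$.

We claim that $E=L\cdot P^U$. The inclusion $\supseteq$ is clear. If $w\in E$, there are $l_i\in L$ and $n_i\in P$ with $w=\sum_{i=1}^sl_i\,(gn_i)$ for all $g\in U$. Consider the $L$-subspace
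$$\Xi=\Big\{\xi\in L^s:\ \sum\xi_i\,(gn_i)\text{ is independent of }g\Big\}.$$
It contains $(l_i)$ and is stable under the coordinatewise action of $U$. By uniqueness, its reduced echelon basis has entries in $L^U$. By (1), $\Xi$ is therefore spanned by vectors $\xi\in(R^U)^s$. For such a vector, $\sum\xi_in_i\in P^U$. This proves the claim.

Enumerate $P^U$ until a basis $m_1,\dots,m_r$ of $E$ is found. The module $(P\cap E)/\sum Rm_i$ is the torsion submodule of $P/\sum Rm_i$. Its annihilator is a computable nonzero $U$-stable ideal, so a search finds a nonzero invariant $f$ in it.

For $m\in P^U$ we have $fm=\sum c_im_i$ with unique $c_i\in R$. Uniqueness forces $c_i\in R^U$. Hence $c\mapsto f^{-1}\sum c_im_i$ maps
$$\Big\{c\in R^r:\sum c_im_i\in fP\Big\}\cap(R^U)^r$$
onto $P^U$. Apply (T1). ∎

**Lemma 3.3.** *Let $B\subseteq A^U$ be a finitely generated subalgebra. Suppose finitely many $B$-module generators of $(A/\mathfrak p)^U$ are given for every $\mathfrak p\in\operatorname{Ass}A$. Then one can compute finitely many $B$-module generators of $M^U$ for every $(A,U)$-module $M$ with $\operatorname{Ass}M\subseteq\operatorname{Ass}A$.*

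*Proof.* Assume $M\ne0$. Choose $\mathfrak p$ maximal in $\operatorname{Ass}M$, and put $R=A/\mathfrak p$ and $M'=(0:_M\mathfrak p)$. Then $M'$ is $U$-stable and $\operatorname{Ass}M'=\{\mathfrak p\}$. So $M'$ is a nonzero torsion-free $R$-module.

Multiplication by generators of $\mathfrak p$ embeds $M/M'$ in a direct sum of copies of $M$. Hence $\operatorname{Ass}(M/M')\subseteq\operatorname{Ass}A$. Recursively find $m_1,\dots,m_k\in M$ whose classes generate $(M/M')^U$ over $B$. The recursion terminates because $M$ is Noetherian.

On the torsion-free $R$-module $P=M'\oplus Re_1\oplus\dots\oplus Re_k$, extend the action on $M'$ semilinearly by
$$ge_i=e_i+(gm_i-m_i).$$
This defines a rational action, because $g\mapsto gm_i-m_i$ is a regular cocycle with values in $M'$. Lemma 3.2 gives generators of $P^U$ over $R^U$, and hence over $B$. Let $\pi:P\to M'$ be the projection.

Any $m\in M^U$ can be written as $m=m'+\sum b_im_i$ with $m'\in M'$ and $b_i\in B$. Its invariance says
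$$gm'-m'+\sum b_i(gm_i-m_i)=0\quad\text{for all }g.$$
This also says that $m'+\sum b_ie_i\in P^U$. Therefore
$$M^U\subseteq\pi(P^U)+\sum Bm_i.$$
We know finitely many $B$-module generators of the right side, so (T2) finishes the computation. ∎

*Proof of Theorem A.*

**Unipotent groups.** Perform the following steps.

1. Compute $\operatorname{Ass}A$ and run (T4) on each $A/\mathfrak p$.
2. Enumerate $A^U$ until every $(A/\mathfrak p)^U$ is finite over the algebra $B$ generated so far.
3. Apply Lemma 3.3 to $M=A$. Output the resulting module generators together with the generators of $B$.

If the procedure halts, its output generates $A^U$. If $A^U$ is finitely generated, steps 1 and 2 halt by Lemma 3.1.

**Reductive groups.** Let $H\subseteq\mathrm{GL}_n$ be reductive, and let $T_n$ be the upper triangular group. By the Lie–Kolchin theorem, $H_1=(H\cap gT_ng^{-1})^0_{\rm red}$ is a Borel subgroup of $H^0$ when $g$ maximizes its dimension. The maximum can be computed by elimination, and $g$ is then found by search. The unipotent radical $U_1$ of $H_1$ is its intersection with the conjugate unitriangular group.

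The theorem of Hadžiev and Grosshans [8, Theorem 9.4] states that $A^{U_1}$ is finitely generated for every $H^0$-algebra $A$. So the unipotent procedure computes it. The group $H_1$ acts on $A^{U_1}$ through a torus, so [2] computes $C=A^{H_1}$. Since $H^0/H_1$ is complete, $C=A^{H^0}$.

For each generator $c$ of $C$, form $\prod_{\gamma\in H/H^0}(t-\gamma c)$. The coefficients of these polynomials generate a subalgebra $B\subseteq A^H$. The $B$-module $C$ is spanned by the monomials in its generators with exponents less than $|H/H^0|$. Now (T2) computes $A^H$.

**Products.** Compute $A^H$, and apply the unipotent procedure to this $U$-algebra. ∎

## 4. Counter machines and linear equations

For $I\subseteq\{1,\dots,k\}$, write $K[v_I]=K[v_i:i\in I]$. A *constrained system* is an equation
$$\sum_jf_ja_j=b,\qquad f_j\in K[v_{I_j}],\tag{2}$$
with finitely many unknowns $f_j$, given subsets $I_j$, and given columns $a_j,b\in K[v_1,\dots,v_k]^N$.

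Encoding counter values as exponents is a standard device; compare Umirbaev's use of acyclic Minsky machines [18]. We need a version that controls the whole solution space.

**Lemma 4.1.** *From an index of a recursively enumerable set $W\subseteq\mathbb N$, one can construct a constrained system with integer coefficients, with $b=0$, and with a distinguished unknown $f_*\in K[v_1]$, having the following property. Projection to $f_*$ is an isomorphism from the solution space onto the span of $\{v_1^n:n\in W\}$.*

*Proof.* Take a deterministic counter machine [14] that halts exactly on the inputs $n\in W$. It starts in state $q_0$, with $n$ in counter 1 and all other counters zero. Arrange that it first copies $n$ to a counter that is never used again. Let $v_1,\dots,v_{k-1}$ correspond to the counters, and let $v_k$ record time.

Use a basis $e_q$ indexed by the states. A *configuration* is a monomial vector $v^\alpha e_q$. Introduce the following columns, each with its own unknown.

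| Step | Column | Unknown may involve |
|---|---|---|
| start (unknown $f_*$) | $e_{q_0}$ | $v_1$ only |
| in state $q$, increment counter $i$ and go to $q'$ | $v_kv_ie_{q'}-e_q$ | all variables |
| in state $q$, if counter $i$ is positive, decrement it and go to $q'$ | $v_ke_{q'}-v_ie_q$ | all variables |
| in that state $q$, if counter $i$ is zero, go to $q''$ | $v_ke_{q''}-e_q$ | all except $v_i$ |
| halt in state $q$ | $-e_q$ | all variables |

Regard each permitted monomial of an unknown as a directed edge. The monomial times its column equals the head of the edge minus its tail. Starting edges have no tail, and halting edges have no head. A solution is then a finitely supported $K$-valued flow that is conserved at every configuration.

Every configuration is the tail of exactly one edge. If an edge has nonzero flow and has a tail, conservation gives an edge with nonzero flow entering that tail. Time decreases as we go backwards, so we eventually reach a starting edge. Thus every flow is supported on the runs of the machine on inputs $n\in\mathbb N$.

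No run repeats a configuration, because time increases. Runs on different inputs are disjoint: if they met they would agree afterwards, which contradicts their stored copies of the input. Hence a conserved flow is constant along each run, and its value there is the coefficient of $v_1^n$ in $f_*$. Finite support means exactly that only finitely many runs carry flow and that all of them halt. ∎

## 5. Proof of Theorem B

Let $U$ be the unipotent radical of $G$.

**Lemma 5.1.** *Suppose either that $G$ is connected and every torus of $G$ centralizes $U$, or that $\operatorname{char}K=0$ and every semisimple element of $G$ centralizes $U$. Then $G=H\times U$ with $H$ reductive.*

*Proof.* In the second case, take a Levi decomposition $G=H\ltimes U$. The group $H^0$ is generated by semisimple elements and contains every unipotent element of $H$. So $H$ is generated by semisimple elements and centralizes $U$.

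In the first case, let $H$ be the closed connected normal subgroup generated by all tori. It centralizes $U$. Also $G=HU$, because the reductive group $G/U$ is generated by tori. The unipotent radical $Z$ of $H$ lies in $U$, so it is central in $H$. We show that $Z=1$.

Choose a cocharacter $\lambda$ of a maximal torus $T\subseteq H$ that is regular in $H/Z$. Consider the standard decomposition $P_H(\lambda)=Z_H(\lambda)\ltimes U_H(\lambda)$, which is compatible with surjections [1, §2.1]. The group $B=P_H(\lambda)$ is the preimage of a Borel subgroup of $H/Z$, and $Z_H(\lambda)=T\times Z$. Hence $B=B'\times Z$ with $B'=T\ltimes U_H(\lambda)$.

The flag variety $H/B$ has $H^1(H/B,\mathcal O)=0$ by Kempf's vanishing theorem. Since $Z$ is an iterated extension of copies of $\mathbb G_a$, the $Z$-torsor $H/B'\to H/B$ is trivial. So there is a morphism $r:H\to Z$ with
$$r(1)=1,\qquad r(hb'z)=r(h)z\quad(b'\in B',\ z\in Z).$$
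For fixed $g\in H$, the map $h\mapsto r(gh)r(h)^{-1}$ factors through the complete variety $H/B$, so it is constant. Therefore $r$ is a homomorphism. It kills every torus and hence all of $H$. As it is the identity on $Z$, we get $Z=1$.

Thus $H$ is reductive. The group scheme $H\cap U$ is central in $H$, hence of multiplicative type. It is also unipotent, so it is trivial. ∎

**Proposition 5.2.** *Let $G$ be as in Theorem B, and suppose (1) fails. From an index of a recursively enumerable set $W$, one can construct a $G$-algebra $A_W$ with $A_W^G=K\oplus S$, where $S$ is a square-zero ideal of dimension $|W|$.*

*Proof.* **Step 1: a subquotient.** By Lemma 5.1, some diagonalizable subgroup $D\subseteq G$ does not centralize $U$. In positive characteristic we may take $D$ to be a torus.

The group $DU$ is trigonalizable. So $U$ has a series of connected subgroups, normal in $DU$, with quotients $\mathbb G_a$. The group $D$ acts on each quotient by a character. If all these characters were trivial, $D$ would act trivially on $\operatorname{Lie}U$ and hence centralize $U$.

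Thus for some term $U'$ of the series, the subgroup $\Gamma=U'\rtimes D$ maps onto a group $\overline\Gamma$ of one of the following forms:
$$\mathbb G_a\rtimes\mathbb G_m,\qquad\text{or}\qquad\mathbb G_a\rtimes\mu_n\ \text{ with }n\ge2\text{ and }\operatorname{char}K=0.$$
In both cases the second factor acts on $\mathbb G_a$ by scalar multiplication.

**Step 2: a $\overline\Gamma$-algebra.** Take the system of Lemma 4.1. In the first case put $A_0=K[v_1,\dots,v_k,y_1,\dots,y_k]$. In the second case let $A_0$ be the quotient of this ring by $(y_1,\dots,y_k)^2$. The group $\overline\Gamma$ acts by the substitutions
$$v_i\mapsto v_i+\tau y_i,\qquad y_i\mapsto\lambda y_i.$$
For $I\subseteq\{1,\dots,k\}$, put $M_I=A_0/(y_i:i\in I)$. Then
$$M_I^{\overline\Gamma}=K[v_I].\tag{3}$$
Indeed, invariance under $\lambda$ forces an element to be a polynomial $f(v)$. Invariance under $\tau$ says $f(v+\tau y)=f(v)$ in $M_I$. In the first case this directly gives $f\in K[v_I]$. In the second it says that $\partial f/\partial v_i=0$ for $i\notin I$, which is equivalent in characteristic zero.

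View $K[v]$ as $A_0/(y_1,\dots,y_k)$, with trivial action, and define the $(A_0,\overline\Gamma)$-module
$$M=\ker\Big(\bigoplus_jM_{I_j}\longrightarrow K[v]^N,\quad(f_j)\mapsto\sum_jf_j|_{y=0}\,a_j\Big).$$
By (3), $A_0^{\overline\Gamma}=K$, and $S=M^{\overline\Gamma}$ is the solution space of the system. So the algebra $A=A_0\oplus M$, with $M^2=0$, satisfies $A^\Gamma=K\oplus S$ and $\dim S=|W|$.

**Step 3: induction to $G$.** We transfer the example by induction, as in Popov's theorem on nonreductive groups [15]. Let $C=K[G]\otimes A$. Let $\Gamma$ act diagonally, by right translation on $K[G]$, and let $G$ act by left translation on $K[G]$. Put $A_W=C^\Gamma$. Then
$$A_W^G=(C^G)^\Gamma=A^\Gamma.$$

It remains to show that $A_W$ is finitely generated and computable. The variety $G/U'$ is affine, being a bundle over the affine variety $G/U$ with affine fibre $U/U'$. By descent along $G\to G/U'$, the associated bundle $G\times^{U'}\operatorname{Spec}A$ is affine and of finite type over $G/U'$. So its coordinate ring $C^{U'}$ is finitely generated. Theorem A computes first $C^{U'}$ and then $(C^{U'})^D=A_W$. ∎

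*Proof of Theorem B.* If (1) holds, Theorem A gives (2) and (3). For (4), run that procedure in parallel with a search for a nonconstant invariant. At least one of the two halts, and either outcome decides the question.

Suppose (1) fails. The algebra $A_W^G$ is finitely generated exactly when $W$ is finite. Finiteness of recursively enumerable sets is $\Sigma^0_2$-complete [17, Chapter IV]. Conversely, finite generation is a $\Sigma^0_2$ property: it asserts that some finite list of invariants generates a subalgebra containing every invariant, and both invariance and subalgebra membership are decidable. So the set in (3) is $\Sigma^0_2$-complete, and in particular it is not recursively enumerable.

Finally, given a Turing machine, let $W=\{0\}$ if it halts and $W=\varnothing$ otherwise. Then $\dim A_W^G\le2$, and $A_W^G=K$ exactly when the machine does not halt. An algorithm as in (2) or (4) would therefore decide the halting problem. ∎

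## 6. Proof of Theorem C

Now $\operatorname{char}K=0$. All constructions below are defined over $\mathbb Q$.

### 6.1. A one-parameter system

Start with the system of Lemma 4.1. Add a variable $v'$, an unknown $f'\in K[v']$, unconstrained unknowns $r,r'$, and the equations
$$v_1f'-v_1f_*-\sigma(v'-v_1)f_*=(v'-v_1)^2r,\qquad f_*-(v_1-1)r'=1.$$
(Dong [5] similarly uses congruences to express derivatives.)

Setting $v'=v_1$ in the first equation gives $f'=f_*(v')$. Differentiating it in $v'$ and then setting $v'=v_1$ gives $v_1\,df_*/dv_1=\sigma f_*$. The second equation says $f_*(1)=1$. Hence $\sigma\in\mathbb N$ and $f_*=v_1^\sigma$. Conversely, such an $f_*$ extends to a solution of the two equations.

After renumbering the variables, we have a system (2), with columns polynomial in $\sigma$, that is **solvable exactly when $\sigma\in W$**.

### 6.2. Enforcing the constraints with Roberts' derivation

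Consider the derivation
$$\Delta=x^3\partial_s+y^3\partial_t+z^3\partial_u+x^2y^2z^2\partial_v$$
of $\mathbb Q[x,y,z,s,t,u,v]$. We use a result of Roberts [16, Lemma 3] (see also [7, Chapter 7]):

> For each $n\ge0$, the kernel of $\Delta$ contains an element $\beta_n=xv^n+(\text{terms of lower degree in }v)$.

Give $x,y,z$ the standard degrees in $\mathbb Z^3$, and give $s,t,u,v$ the degrees of their images under $\Delta$. Then $\Delta$ preserves degrees, so we may take $\beta_n$ homogeneous of degree $(2n+1,2n,2n)$. The only monomial in $x,s,v$ of that degree is $xv^n$. Therefore
$$\beta_n\equiv xv^n\pmod{(y,z,t,u)}.\tag{4}$$

Let $\mathcal S$ be the polynomial ring over $K$ in a variable $\varepsilon$ and $k$ copies $x_i,y_i,z_i,s_i,t_i,u_i,v_i$ of the seven variables. Define commuting derivations
$$D_i=x_i^3\partial_{s_i}+\varepsilon^2y_i^3\partial_{t_i}+\varepsilon^2z_i^3\partial_{u_i}+\varepsilon^4x_i^2y_i^2z_i^2\partial_{v_i},$$
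and put $R=\bigcap_i\ker D_i$.

Let $\Lambda\subseteq K[x_1,\dots,x_k,v_1,\dots,v_k]$ be the algebra spanned by the monomials that contain $x_i$ whenever they contain $v_i$. Let $\theta:\mathcal S\to K[x,v]$ set all the other variables to zero.

**Lemma 6.1.** *We have $\theta(R)\subseteq\Lambda$. There is a linear map $\ell:\Lambda\to R$ with $\ell(f)\equiv f\pmod\varepsilon$.*

*Proof.* Let $F\in R$, and let $F_0$ be obtained from it by setting $x_i=y_i=z_i=0$. Modulo $(x_i^3,y_i^3,z_i^3)$,
$$0=D_iF\equiv\varepsilon^4x_i^2y_i^2z_i^2\,\partial F_0/\partial v_i.$$
So $F_0$ is independent of $v_i$, which proves the first assertion.

By the chain rule, $\beta_n(x_i,\varepsilon y_i,\varepsilon z_i,s_i,\varepsilon t_i,\varepsilon u_i,v_i)$ lies in $R$. By (4), it is congruent to $x_iv_i^n$ modulo $\varepsilon$. Every monomial of $\Lambda$ is a product of monomials $x_iv_i^n$ with $n\geq 0$, so it has a lift to $R$. Extend linearly. ∎

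Put $x_I=\prod_{i\in I}x_i$ and $\omega=x_1^2\cdots x_k^2$. The columns $\omega b$ and $(\omega/x_{I_j})a_j$ have entries in $\Lambda$. Let $\Phi$ be the matrix over $R$ whose columns $\phi_\nu$ are
$$\phi_0=\ell(\omega b),\qquad\phi_j=\ell\big((\omega/x_{I_j})a_j\big),\qquad\varepsilon e_1,\dots,\varepsilon e_N.$$
Its entries depend polynomially on $\sigma$.

**Lemma 6.2.** *System (2) is solvable if and only if there is a relation $\sum_\nu c_\nu\phi_\nu=0$ with all $c_\nu\in R$ and $c_0(0)\ne0$.*

*Proof.* If $(f_j)$ is a solution, then $x_{I_j}f_j\in\Lambda$. The vector
$$\phi_0-\sum_j\ell(x_{I_j}f_j)\,\phi_j\in R^N$$
vanishes modulo $\varepsilon$. Its quotient by $\varepsilon$ lies in $R^N$, because $\varepsilon\in R$ and $\mathcal S$ is a domain. This gives a relation with $c_0=1$.

Conversely, apply $\theta$ to a relation and take the coefficient of $\omega$, regarding everything as a polynomial in the $x_i$ over $K[v]$. Since $\theta(c_\nu)\in\Lambda$, the part of $\theta(c_0)$ of degree zero in the $x_i$ is the constant $c_0(0)$. We obtain
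$$c_0(0)\,b+\sum_jh_ja_j=0,$$
where $h_j$ is the coefficient of $x_{I_j}$ in $\theta(c_j)$. By the definition of $\Lambda$, $h_j\in K[v_{I_j}]$. So $f_j=-h_j/c_0(0)$ solves (2). ∎

Introduce a variable $w_\nu$ for each column of $\Phi$. Let $\mathbb G_a^N$ act on $R[w]$ by $w\mapsto w+\tau\Phi$, where $w$ and $\tau$ are row vectors. In $\operatorname{Spec}\mathcal S[w]$, let $p_0$ be the origin. Let $q_0$ be the point with $w_0=1$ and all other coordinates zero.

**Lemma 6.3.** *The ring $R[w]^{\mathbb G_a^N}$ separates $p_0$ and $q_0$ if and only if $\sigma\in W$.*

*Proof.* A relation as in Lemma 6.2 gives the invariant $\sum c_\nu w_\nu$, which separates the points.

Conversely, the invariant ring is graded by degree in $w$. If it separates the points, it contains a form $F$ of some degree $d\ge1$ in $w$ with $F(q_0)\ne0$. Invariance gives
$$\sum_\nu\frac{\partial F}{\partial w_\nu}\,\phi_\nu=0.$$
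Substituting $w=(1,0,\dots,0)$ yields a relation over $R$ with $c_0(0)=d\,F(q_0)\ne0$. Now apply Lemma 6.2 and §6.1. ∎

### 6.3. Linearization

It remains to replace these polynomial actions by a linear one.

**Lemma 6.4.** *Let a unipotent group $H$ act by affine transformations on an affine space $X$. Let $\Psi$ be an $N\times m$ matrix over $K[X]^H$ with entries of degree at most $d$, where $d\ge1$. Let $\mathbb G_a^N$ act on $X\times K^m$ by $(x,w)\mapsto(x,w+\tau\Psi(x))$.*

*Then there are a unipotent group $G$, acting by affine transformations on an affine space $Y$, and a surjective morphism $\pi:Y\to X\times K^m$ such that*
$$K[Y]^G=\pi^*\big((K[X]^H[w])^{\mathbb G_a^N}\big).$$
*For fixed $N,m,d$, the objects $G,Y,\pi$ are independent of $\Psi$, and the action depends polynomially on $\Psi$.*

*Proof.* Let $P_d$ be the space of polynomial maps $X\to K^m$ of degree at most $d$. Put $Y=X\times P_d$ and $\pi(x,p)=(x,p(x))$. Constant maps give a section of $\pi$. The group $H$ acts on $Y$ by $(x,p)\mapsto(hx,p\circ h^{-1})$.

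Let $X^*$ be the $H$-module of affine functions on $X$ modulo constants. Consider the $H$-module
$$E=K^N\oplus(X^*\otimes P_{d-1}),$$
with trivial action on $K^N$. Let $(\tau,\sum l_i\otimes q_i)\in E$ act on $Y$ by the affine transformation
$$(x,p)\longmapsto\Big(x,\ p+\tau\Psi+\sum_i\big(l_i-l_i(x)\big)q_i\Big).$$
Since $\Psi$ is $H$-invariant, these formulas define an action of the unipotent group $G=E\rtimes H$.

The maps $\sum(l_i-l_i(x))q_i$ are exactly the elements of $P_d$ that vanish at $x$. So the orbits of $X^*\otimes P_{d-1}$ are the fibres of $\pi$. As $\pi$ has a section, the invariant ring of this subgroup is $\pi^*K[X\times K^m]$. On $X\times K^m$, the subgroup $K^N$ induces the given translations, and $H$ acts only on $X$. The formula for $K[Y]^G$ follows. ∎

*Proof of Theorem C.* First apply Lemma 6.4 with $H=1$. Take $\varepsilon,x_i,y_i,z_i$ as coordinates on $X$, take $s_i,t_i,u_i,v_i$ as the translated coordinates, and let row $i$ of $\Psi$ consist of the coefficients of $D_i$. This gives an affine action of a unipotent group $G_1$ on $Y_1$ and a surjection $\pi_1:Y_1\to\operatorname{Spec}\mathcal S$ with $K[Y_1]^{G_1}=\pi_1^*R$.

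Apply the lemma again, to $G_1$, $Y_1$ and $\pi_1^*\Phi$, using a degree bound valid for all $\sigma$. We obtain a fixed unipotent group $G$, a fixed affine space $Y$, and a fixed surjection $Y\to\operatorname{Spec}\mathcal S[w]$. The action is affine and depends polynomially on $\sigma$. Its invariant ring is the pullback of $R[w]^{\mathbb G_a^N}$. The sections in Lemma 6.4 give rational preimages $p,q\in Y$ of $p_0,q_0$.

Finally, identify $Y$ with the hyperplane $\{1\}\times Y$ in $V=K\oplus Y$. The affine action extends to a linear representation $\rho_\sigma$ on $V$. Every invariant on $V$ restricts to an invariant on $Y$, and every invariant on $Y$ extends to $V$ by homogenization. By Lemma 6.3, the invariants of $\rho_\sigma$ separate $p$ and $q$ exactly when $\sigma\in W$. ∎

## References

1. B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge University Press, 2015.
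2. H. Derksen, Computation of invariants for reductive groups, *Adv. Math.* 141 (1999).
3. H. Derksen, G. Kemper, Computing invariants of algebraic group actions in arbitrary characteristic, arXiv:0704.2594; *Adv. Math.* 217 (2008).
4. H. Derksen, G. Kemper, *Computational Invariant Theory*, 2nd ed., Springer, 2015.
5. R. Dong, Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups, arXiv:2406.08480.
6. A. van den Essen, An algorithm to compute the invariant ring of a $G_a$-action on an affine variety, *J. Symbolic Comput.* 16 (1993).
7. G. Freudenburg, *Algebraic Theory of Locally Nilpotent Derivations*, Springer, 2006.
8. F. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.
9. T. Kamke, *Algorithms for the Computation of Invariant Rings*, dissertation, TU München, 2009.
10. T. Kamke, G. Kemper, Algorithmic invariant theory of nonreductive groups, *Qual. Theory Dyn. Syst.* 11 (2012).
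11. G. Kemper, Computing invariants of reductive groups in positive characteristic, *Transform. Groups* 8 (2003).
12. G. Kemper, Using extended Derksen ideals in computational invariant theory, arXiv:1310.6851; *J. Symbolic Comput.* 72 (2016).
13. G. Kemper, Invariant theory: a third lease of life, arXiv:2403.12709.
14. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
15. V. Popov, On Hilbert's theorem on invariants, *Soviet Math. Dokl.* 20 (1979).
16. P. Roberts, An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem, *J. Algebra* 132 (1990).
17. R. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.
18. U. Umirbaev, Algorithmic problems for differential polynomial algebras, arXiv:1509.07230.
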